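\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{\textbf{The Bid \& Sell guarantee:}\\ \textbf{an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bid \& Sell rule of Bogomolnaia and Moulin divides indivisible goods and
cash among $n$ agents with arbitrary monotone utilities for the goods. Their
main result is that the worst case utility offered by the rule is well
defined, Positive, Responsive, and between the MinMax and MaxMin utilities.
Their proof goes through the minimax theorem and minimal balanced weights.

We give a proof that uses neither. Testing one price vector and two purchases
traps the worst case utilities of both Seller and Buyer between explicit
broken lines. The same estimate yields the sharp bounds on the guarantee, for
any number of agents and goods.
\end{abstract}

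\section{Introduction}

Heirs sharing an estate, or partners winding up a firm, can settle in cash
what they cannot settle by cutting. But when the value of an object depends on
what comes with it, they can hardly be asked to put a figure on every bundle.
The \textit{Bid \& Sell} rule (B\&S) of Bogomolnaia and Moulin \cite{BM} asks
for much less. With two agents, each names a price for the whole pile. The
lower bidder spreads her figure over the individual goods, the other agent
buys what he likes, and she keeps the rest.

The central result of \cite{BM}, Lemma 4 together with Proposition 3 there,
concerns the utility an agent can secure under the $n$-person rule whatever
the others do. It identifies this \textit{guarantee} as the crossing of two
curves, her worst case as a Seller and as a Buyer, both functions of her bid.
It then shows that the guarantee is positive, favours agents for whom the
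goods are substitutes, and penalises those for whom they are complements. The
two extreme cases already contain the idea of our proof.\smallskip

\textbf{Example 0} (\cite{BM}). \textit{There are $m$ goods and two agents.
Frugal values every non empty bundle at $1$. Greedy values the full bundle at
$1$ and all others at $0$. As the Seller after a bid $x$, each can charge
$x/m$ per good. This secures $\min\{1,x\}$ to Frugal and $\min\{1,x/m\}$ to
Greedy.}\smallskip

Now take \textit{any} Seller who values the pile at $1$. At the uniform price
she either keeps everything or collects at least $x/m$. At any price, the
Buyer may take nothing or everything. So her worst case lies between
$\min\{1,x/m\}$ and $\min\{1,x\}$. It is also concave in $x$, because prices
can be averaged. These two facts give the shape of the curve, and no formula
for it is needed. The Buyer solves the same program up to a change of sign,
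and the argument is unchanged for $n$ agents.

\paragraph{Contents}

Section 2 compares our argument with the original one, and section 3 fixes the
notation. Section 4 defines the rule and states the Theorem, which also
includes the sharp bounds on B\&S from Proposition 4 of \cite{BM}. Sections 5
and 6 contain the whole proof, and section 7 concludes. The Appendix, which
the proof does not use, shows that a further claim of \cite{BM} about
efficiency does not extend from two agents to three.

\section{Relevant literature}

Judging a division rule by what it secures in the worst case goes back to
Steinhaus \cite{St}. For indivisible goods without money the usual benchmark
is Budish's maximin share \cite{Bud}. Guarantees between the MinMax and MaxMin
utilities are implemented by bidding in \cite{BM1}, for a divisible manna.
Money enters the dissolution of a partnership in \cite{CGK}, and the recent
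model of Feige and Gafni \cite{FG}, where goods can be sold at given market
prices.

The rule, the properties and the result discussed here are due to \cite{BM},
whose proof is the only earlier one we know. It applies the minimax theorem to
the Seller's and the Buyer's programs. In each case it then modifies an
optimal lottery over bundles until all goods are equally likely to be drawn,
and so obtains a formula indexed by the minimal balanced weights (Lemma 9
there). The shape of the curves is read from these formulas. As the
modification needs a monotone set function, the induction on $n$ must also
show that the guarantee is monotone in the set of goods. The sharp bounds come
separately, from monotonicity in the utility and a computation for dichotomous
utilities. A similar duality between prices and weighted bundles gives the two
definitions of the AnyPrice share \cite{BEF}.

We stay with prices throughout, and Lemma 1 below replaces the steps just
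listed. Its concavity part is the textbook argument on partial optimisation
(\cite{BV}, section 3.2.5). From \cite{BM} we borrow the use of the uniform
price and of the cheapest good for Frugal and Greedy. We also keep their short
argument for the duality interval, which is given in full in section 6.2.

\section{Basic definitions and notation}

\paragraph{Goods, utilities and prices}

The set $A$ contains $m$ goods. We allow $m=1$, because the rule is recursive.
The domain $\mathcal{M}^{+}$ consists of the functions
$u:2^{A}\to\mathbb{R}_{+}$ that are weakly increasing for inclusion and
satisfy $u(\varnothing)=0$. An agent who gets the bundle $S$ and the transfer
$t$ has utility $u(S)+t$, and transfers sum to zero. The Frugal and Greedy
utilities of Example 0 are written $u_{F}$ and $u_{G}$.

For $p\in\mathbb{R}_{+}^{A}$ let $p_{S}=\sum_{a\in S}p_{a}$, and for $x\geq0$
let $\Delta(x)=\{p\in\mathbb{R}_{+}^{A}:p_{A}=x\}$.

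\paragraph{Guarantees}

Below, $\pi=(S_{1},\dots,S_{n})$ ranges over the partitions of $A$ into $n$
possibly empty shares. A mapping $\Gamma:\mathcal{M}^{+}\to\mathbb{R}_{+}$ is
an \textit{$n$-guarantee} if
\begin{equation}
\sum_{i=1}^{n}\Gamma(u_{i})\leq\max_{\pi}\sum_{i=1}^{n}u_{i}(S_{i})
\quad\text{for all }u_{1},\dots,u_{n}\in\mathcal{M}^{+}. \label{feas}
\end{equation}
It is \textit{Positive} if $\Gamma(u)>0$ whenever $u(A)>0$, and
\textit{Responsive} if $\Gamma(u_{F})>\frac{1}{n}>\Gamma(u_{G})$. The
\textit{duality interval} of $u$ has the endpoints
\begin{equation*}
MinMax_{n}(u)=\frac{1}{n}\min_{\pi}\sum_{k=1}^{n}u(S_{k}),\qquad
MaxMin_{n}(u)=\frac{1}{n}\max_{\pi}\sum_{k=1}^{n}u(S_{k}).
\end{equation*}

\paragraph{Implementation}

A rule \textit{implements} $\Gamma$ if an agent with utility $u$ can secure
$\Gamma(u)$, and no more, against opponents who know her strategy. A strategy
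securing $\Gamma(u)$ is \textit{safe}.

\paragraph{Rising and falling}

A function on $\mathbb{R}_{+}$ \textit{rises from $\alpha$ to $\beta$} if it
is continuous, equals $\alpha$ at $0$, increases strictly until it reaches
$\beta$ at a finite point, and is constant from there on. It \textit{falls
from $\alpha$ to $\beta$} if its opposite rises from $-\alpha$ to $-\beta$.

\section{The Bid \& Sell rule}

\textbf{Definition 1} (\cite{BM}). \textit{In B\&S$_{1}(A)$ the only agent
takes $A$. For $n\geq2$ the rule B\&S$_{n}(A)$ has four stages.}

\noindent\textit{Stage 1: every agent $i$ announces a bid $x_{i}\geq0$. One
agent with a highest bid is the Buyer, and the others are Sellers.}

\noindent\textit{Stage 2: every Seller $j$ posts a price
$p^{j}\in\Delta(x_{j})$.}

\noindent\textit{Stage 3: the Buyer leaves with a bundle $S\subseteq A$ of his
choice, paying $p_{S}^{j}$ to every Seller $j$.}

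\noindent\textit{Stage 4: if goods remain, the Sellers play
B\&S$_{n-1}(A\setminus S)$.}\smallskip

The numbers $\Gamma_{n}(u|A)$, written $\Gamma_{n}^{BS}(u|A)$ in \cite{BM},
are defined recursively. Set $\Gamma_{1}(u|A)=u(A)$, and $\Gamma_{n}(u|A)=0$
whenever $u(A)=0$, in particular when $A$ is empty. For $n\geq2$ and $u(A)>0$
consider the Seller's and the Buyer's programs
\begin{align}
W_{n}(x)&=\max_{p\in\Delta(x)}\ \min_{S\subseteq A}\
\big(\Gamma_{n-1}(u|A\setminus S)+p_{S}\big), \label{W}\\
L_{n}(x)&=\min_{p\in\Delta(x)}\ \max_{S\subseteq A}\
\big(u(S)-(n-1)p_{S}\big), \label{L}
\end{align}
and let $\Gamma_{n}(u|A)$ be the common value of $W_{n}$ and $L_{n}$ where
they meet.\smallskip

\textbf{Theorem} \textit{Let $n\geq2$ and $u\in\mathcal{M}^{+}$.}

\noindent$i)$ \textit{If $u(A)>0$, then $W_{n}$ is concave and rises from $0$
to $\Gamma_{n-1}(u|A)$, while $L_{n}$ is convex and falls from $u(A)$ to $0$.
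They meet at a single point $x^{\ast}$, so the recursion is well defined, and}
\begin{equation*}
0<\Gamma_{n}(u|A)<\Gamma_{n-1}(u|A).
\end{equation*}

\noindent$ii)$ \textit{The mapping $\Gamma_{n}(\cdot|A)$ is an $n$-guarantee,
implemented by B\&S$_{n}(A)$. If $u(A)>0$, the only safe bid is $x^{\ast}$.}

\noindent$iii)$ \textit{This guarantee is Positive and, for $m\geq2$,
Responsive. More precisely}
\begin{equation}
\frac{u(A)}{(n-1)m+1}\leq\Gamma_{n}(u|A)\leq\frac{m\,u(A)}{m+n-1},
\label{range}
\end{equation}
\textit{with equality on the left at $u_{G}$ and on the right at $u_{F}$.}

\noindent$iv)$ $MinMax_{n}(u)\leq\Gamma_{n}(u|A)\leq MaxMin_{n}(u)$.\smallskip

\textbf{Remark 1} Lemma 4 of \cite{BM} gives $u(A)$ as the final value of
$W_{n}$. This agrees with $i)$ for $n=2$. For $n\geq3$ it is a slip, as
$S=\varnothing$ in (\ref{W}) shows; Example 2 there has the correct value.
With the lower ceiling one must check that the curves do not meet on the flat
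part of $W_{n}$. That is the role of the strict inequality
$\Gamma_{n}<\Gamma_{n-1}$.

\section{The safe bid}

\subsection{One program for both roles}

\textbf{Lemma 1} \textit{Let $f$ be any real function on $2^{A}$, with minimum
$\mu$, and let}
\begin{equation*}
V(x)=\max_{p\in\Delta(x)}\ \min_{S\subseteq A}\ \big(f(S)+p_{S}\big).
\end{equation*}
\textit{Then $V$ is concave, rises from $\mu$ to $f(\varnothing)$, and}
\begin{equation}
\min\Big\{f(\varnothing),\mu+\frac{x}{m}\Big\}\leq V(x)\leq
\min\{f(\varnothing),\mu+x\}. \label{V}
\end{equation}

\textbf{Proof} At the uniform price every non empty $S$ costs at least $x/m$,
which gives the lower bound. For the upper bound take for $S$ the empty set or
a minimiser of $f$.

If $p$ is optimal at $x$ and $q$ at $z$, then for $\lambda\in[0,1]$ the price
$\lambda p+(1-\lambda)q$ secures at least $\lambda V(x)+(1-\lambda)V(z)$
against every $S$. So $V$ is concave, hence continuous for $x>0$. By (\ref{V})
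it is also continuous at $0$, with $V(0)=\mu$, and it equals its maximum
$f(\varnothing)$ for all large $x$.

Finally, given $x<y$, pick $z>y$ with $V(z)=f(\varnothing)$. Concavity gives
$V(y)\geq\lambda V(x)+(1-\lambda)f(\varnothing)$ for some $\lambda\in(0,1)$.
Hence either $V(y)>V(x)$, or both equal $f(\varnothing)$. $\blacksquare$

\subsection{Where the two curves meet}

\textbf{Proof of statement }$i)$ We use induction on $n$, for all sets of
goods at once. By the induction hypothesis, or by definition if $n=2$, the
numbers $\Gamma_{n-1}(u|T)$, $T\subseteq A$, are defined and non negative, and
$g=\Gamma_{n-1}(u|A)$ is positive.\smallskip

\noindent\textit{Step 1: the shape of the curves.} With
$f(S)=\Gamma_{n-1}(u|A\setminus S)$ in Lemma 1 we have $W_{n}=V$, $\mu=0$ and
$f(\varnothing)=g$. With $f=-u$ we have $L_{n}(x)=-V((n-1)x)$, $\mu=-u(A)$ and
$f(\varnothing)=0$. So both curves have the stated shape, and
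\begin{gather}
\min\{g,x/m\}\leq W_{n}(x)\leq\min\{g,x\}, \label{Wb}\\
\max\{0,u(A)-(n-1)x\}\leq L_{n}(x)\leq\max\{0,u(A)-(n-1)x/m\}. \label{Lb}
\end{gather}

\noindent\textit{Step 2: the crossing.} The difference $W_{n}-L_{n}$ increases
weakly and continuously from $-u(A)$ to $g$, so it vanishes at some
$x^{\ast}>0$. There $L_{n}=W_{n}>0$, so $L_{n}$ decreases strictly around
$x^{\ast}$. Thus the crossing is unique and $\Gamma_{n}(u|A)>0$.\smallskip

\noindent\textit{Step 3: the crossing is below $g$.} For $n=2$ we have
$L_{2}(x^{\ast})<u(A)=g$. For $n\geq3$ let $z>0$ be the point where $W_{n-1}$
and $L_{n-1}$ meet, at height $g$. By the induction hypothesis neither has
reached its final value at $z$. The same hypothesis gives
$\Gamma_{n-1}(u|T)\leq\Gamma_{n-2}(u|T)$ for all $T$, hence
$W_{n}\leq W_{n-1}$. Therefore
\begin{align*}
x^{\ast}<z\ &\Longrightarrow\ W_{n}(x^{\ast})\leq W_{n-1}(x^{\ast})<g,\\
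x^{\ast}\geq z\ &\Longrightarrow\
L_{n}(x^{\ast})=L_{n-1}\big(\tfrac{n-1}{n-2}\,x^{\ast}\big)<g.
\end{align*}
In both cases $\Gamma_{n}(u|A)<g$. $\blacksquare$

\subsection{Implementing the guarantee}

\textbf{Proof of statement }$ii)$ We show by induction that B\&S$_{n}$
implements $\Gamma_{n}$, the case $n=1$ being trivial. If $u(A)=0$ the agent
secures $0$ by never buying, and the others hold her to $0$ by always
outbidding her and buying nothing. So let $u(A)>0$ and
$\gamma=\Gamma_{n}(u|A)$.

Suppose she bids $x^{\ast}$. As a Seller she posts a price optimal in
(\ref{W}) and then plays safely, which secures $W_{n}(x^{\ast})=\gamma$. As
the Buyer she faces $n-1$ prices whose average is in $\Delta(y)$ for some
$y\leq x^{\ast}$, so her best purchase yields at least $L_{n}(y)\geq\gamma$.

Conversely, if she bids $x\leq x^{\ast}$ the others can outbid her and, by the
induction hypothesis, hold her to $W_{n}(x)$. This is at most $\gamma$, and
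strictly less if $x<x^{\ast}$, by $i)$. If she bids $x>x^{\ast}$ they can all
bid some $y\in(x^{\ast},x)$ and post the same price, optimal in (\ref{L}).
This holds her to $L_{n}(y)<\gamma$.

When all agents play safely, each gets at least her $\Gamma_{n}(u_{i}|A)$.
Adding up, the transfers cancel and we obtain (\ref{feas}). $\blacksquare$

\section{Properties of the guarantee}

\subsection{Positivity, Responsiveness and the sharp bounds}

\textbf{Proof of statement }$iii)$ We may assume $u(A)>0$. Keep the notation
$\gamma=\Gamma_{n}(u|A)$ and $g=\Gamma_{n-1}(u|A)$. As $0<\gamma<g$, the
inequalities (\ref{Wb}) and (\ref{Lb}) at $x^{\ast}$ read
\begin{equation*}
\gamma\leq x^{\ast}\leq m\gamma\qquad\text{and}\qquad
\gamma+\frac{n-1}{m}\,x^{\ast}\leq u(A)\leq\gamma+(n-1)x^{\ast}.
\end{equation*}
Substituting the first pair into the second gives (\ref{range}).

If Greedy sells only a cheapest good, what remains is worthless to him, so
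$W_{n}(x)\leq x/m$. As the Buyer he wants all the goods or none, so
$L_{n}(x)=\max\{0,1-(n-1)x\}$. Hence $\gamma=x^{\ast}/m=1-(n-1)x^{\ast}$, that
is $\gamma=\frac{1}{(n-1)m+1}$.

For Frugal we prove $\gamma=\frac{m}{m+n-1}$ by induction from $n=1$. As the
Buyer she can take a cheapest good, so $L_{n}(x)\geq1-(n-1)x/m$. A set $T$ of
$t\geq1$ goods has $\Gamma_{n-1}(u_{F}|T)=\frac{t}{t+n-2}\geq\frac{t}{m}g$.
So if she posts the uniform price and $t\geq0$ goods remain, she secures
$\frac{t}{m}g+(1-\frac{t}{m})x\geq\min\{g,x\}$. Hence
$\gamma=x^{\ast}=1-(n-1)x^{\ast}/m$, that is $\gamma=\frac{m}{m+n-1}$.

Positivity follows from (\ref{range}). Responsiveness follows from
$\frac{1}{(n-1)m+1}<\frac{1}{n}<\frac{m}{m+n-1}$ for $m,n\geq2$.
$\blacksquare$

\subsection{The duality interval}

\textbf{Proof of statement }$iv)$ (as in \cite{BM}). The upper bound is
(\ref{feas}) with all utilities equal to $u$. For the lower bound we need a
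partition with $\sum_{k}u(S_{k})\leq n\gamma$, where $\gamma=\Gamma_{n}(u|A)$.
This is trivial if $n=1$ or $u(A)=0$. Otherwise let $p\in\Delta(x^{\ast})$ be
optimal in (\ref{L}), and let $S$ achieve the inner minimum of (\ref{W}) at
this $p$. Then
\begin{equation*}
u(S)-(n-1)p_{S}\leq\gamma\qquad\text{and}\qquad
\Gamma_{n-1}(u|A\setminus S)+p_{S}\leq\gamma.
\end{equation*}
Therefore $u(S)+(n-1)\Gamma_{n-1}(u|A\setminus S)\leq n\gamma$. By induction
$A\setminus S$ splits into $n-1$ shares of total utility at most
$(n-1)\Gamma_{n-1}(u|A\setminus S)$, and $S$ completes the partition.
$\blacksquare$\smallskip

This ends the proof of the Theorem. Call $u$ subadditive if
$u(S\cup T)\leq u(S)+u(T)$ for all disjoint $S,T$, and superadditive if the
reverse inequalities hold. In the first case $MinMax_{n}(u)=\frac{1}{n}u(A)$,
and in the second $MaxMin_{n}(u)=\frac{1}{n}u(A)$. So $iv)$ gives the
comparison with the Proportional Share $\frac{1}{n}u(A)$.\smallskip

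\textbf{Corollary} (\cite{BM}). \textit{The B\&S guarantee is at least
$\frac{1}{n}u(A)$ if $u$ is subadditive, at most $\frac{1}{n}u(A)$ if $u$ is
superadditive, and equal to it if $u$ is additive.}\smallskip

\textbf{Remark 2} Proposition 4 of \cite{BM} sets (\ref{range}) against the
range of the Divide \& Choose guarantee
$\Gamma_{n}^{DC}=\frac{1}{n}MaxMin_{n}+\frac{n-1}{n}MinMax_{n}$. That range is
immediate. We have $u(A)\leq n\,MaxMin_{n}(u)\leq\min\{m,n\}u(A)$ and
$0\leq n\,MinMax_{n}(u)\leq u(A)$. For $m\geq2$ the left inequalities are
equalities at $u_{G}$ and the right ones at $u_{F}$. So the sharp bounds are
\begin{equation*}
\frac{1}{n^{2}}\,u(A)\leq\Gamma_{n}^{DC}(u)\leq
\frac{\min\{m,n\}+n-1}{n^{2}}\,u(A).
\end{equation*}

\section{Conclusion}

The existence of the B\&S guarantee, the uniqueness of the safe bid and the
sharp bounds all rest on the estimate (\ref{V}) and on concavity. The dual
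formulas of \cite{BM} remain of interest for computing the two curves exactly,
but the normative properties of the rule do not depend on them.

Two statements of \cite{BM} about the collective welfare of $n$ agents are
outside the Theorem. One is the conjecture that B\&S reduces the bargaining
gap, which we do not address. The other is the subject of the Appendix.

\section{Appendix: a dominant agent facing two Sellers}

Suppose that, for every good, all marginal utilities of agent $1$ strictly
exceed all those of the other agents. Proposition 5$\,i)$ of \cite{BM} states
that safe play then gives all the goods to agent $1$. The proof is written for
$n=2$. The following example shows that the statement fails for
$n=3$.\smallskip

\textbf{Example 1} \textit{The set $A$ consists of a good $a$ and a set $B$ of
three other goods. Agent $1$ is additive, with value $7$ for $a$ and $59$ for
each good in $B$. Agents $2$ and $3$ have the same utility $v$. They value
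$0,1,2,3$ goods from $B$ at $0,0,6,64$, and the good $a$ always adds
$6$.}\smallskip

Agent $1$ dominates, as $7>6$ and $59>58$. The values of $\Gamma_{2}(v|T)$ are
\begin{equation*}
\begin{array}{c|cccc}
|T\cap B| & 0 & 1 & 2 & 3\\ \hline
a\notin T & 0 & 0 & 2 & \geq16\\
a\in T & 3 & 3 & 6 & \geq14
\end{array}
\end{equation*}
The entries $3$ come from the Corollary, the entry $2$ is Greedy's guarantee
scaled by $6$, and the last column comes from (\ref{range}). For the entry
$6$, the price charging $6$ for $a$ and nothing else gives
$W_{2}(6)\geq6\geq L_{2}(6)$, while (\ref{Wb}) and (\ref{Lb}) give the reverse
inequalities.

Now let $n=3$ and $x=28$. By the table, a Seller with utility $v$ who charges
$4$ for $a$ and $8$ for each other good secures $14$. At any $p\in\Delta(28)$
the Buyer may take a cheapest good of $B$, with or without $a$. This leaves
the Seller at most
\begin{equation*}
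\min\{2+p_{a},6\}+\tfrac{1}{3}(28-p_{a}),
\end{equation*}
which is $14$ if $p_{a}=4$ and less otherwise. So $W_{3}(28)=14$, and every
optimal price has $p_{a}=4$. Next $L_{3}(28)\geq70-56=14$ by (\ref{Lb}), with
equality at the price charging $3$ for $a$ and $\frac{25}{3}$ for each other
good. Thus the safe bid of agents $2$ and $3$ is $28$.

By (\ref{Wb}) agent $1$'s safe bid is at least his guarantee $\frac{184}{3}$,
so he is the Buyer. The good $a$ costs him $4+4>7$. His best purchase leaves
it out, and the outcome is inefficient.

\end{document}
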